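\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title[The signed Poisson formula]{The Signed Poisson Formula for Arbitrary Systems of Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanskii and Monin found the signs in the Poisson formula for $n+1$ Laurent polynomials in $n$ variables with completely developed Newton polyhedra. We find these signs for arbitrary supports. Every resultant is normalized to have lexicographically leading coefficient $1$, and every sign is an explicit sum over flags of faces. As consequences we obtain, with no assumption on the polyhedra, exact formulas for the product of the roots of a system, for the effect of permuting the equations, and for the initial forms of the resultant. We also prove a version of the Gelfond--Khovanskii topological theorem for arbitrary polyhedra. It extends the Khovanskii--Monin algorithm to all resultants.
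\end{abstract}

\maketitle

\section{Introduction.}

Let $A_0,\dots,A_n$ be finite nonempty subsets of $\Z^n$ with convex hulls $\Delta_0,\dots,\Delta_n$, and let $f_j=\sum_{a\in A_j}c_{j,a}z^a$ be Laurent polynomials with indeterminate coefficients. Denote by $\Pi^{[i]}$ the product of the values of $f_i$ at the common zeros in $(\C^*)^n$ of the other $n$ polynomials. The Poisson formula of Pedersen and Sturmfels \cite{PS}, proved for all supports by D'Andrea and Sombra \cite{DS}, connects this product with the resultant $R$ of $f_0,\dots,f_n$:
\begin{equation}\label{unsigned}
R=\pm\,\Pi^{[i]}M_i,\qquad M_i=\prod_v\bigl(R^{[i]}_v\bigr)^{H_i(v)}.
\end{equation}
Here $v$ runs over the primitive covectors, $H_i$ is the support function of $\Delta_i$, and the {\it facet resultant} $R_v^{[i]}$ is the resultant of the truncations $f_j^v$, $j\ne i$. All resultants in (\ref{unsigned}) are defined only up to sign, although $\Pi^{[i]}$ is a well defined function. So (\ref{unsigned}) does not decide, for instance, whether the product of the first coordinates of the roots of a real system is positive or negative.

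The signs are known when the polyhedra are in general position. A collection of $n$ polyhedra in $\R^n$ is {\it developed} if every nonzero covector has a unique maximum point on at least one of them. For developed systems Khovanskii \cite{Kh2} computed the product of the roots, and Gelfond and Khovanskii \cite{GKh} computed sums over the roots. Soprounov \cite{So1} derived both formulas from Parshin's reciprocity laws by counting flags of faces. Khovanskii and Monin \cite{KM} proved three results on $(n+1)$-tuples. They gave an algorithm for $R$ when one $n$-tuple of the polyhedra is developed, an exact formula for $\Pi^{[i]}/\Pi^{[j]}$ when the two relevant $n$-tuples are developed, and a signed Poisson formula when all $n$-tuples are developed. Arkhipova and Esterov \cite{AE} interpreted the sign of the product of the roots as a {\it $2$-mixed volume}, which is defined under a weaker assumption of general position. They used it to compare the signs of the extreme coefficients of any resultant.

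In this paper we remove the assumption of general position from all three results of \cite{KM}. Order $\Z^n$ lexicographically, list the variables $c_{j,a}$ by increasing $j$ and then by decreasing $a$, and normalize $R$ and all $R_v^{[i]}$ to have lexicographically leading coefficient $1$. Our main result (Theorem \ref{main}) is that {\it for arbitrary supports}
\begin{equation}\label{signed}
R=(-1)^{\sigma_0}\Pi^{[0]}M_0=\dots=(-1)^{\sigma_n}\Pi^{[n]}M_n,
\end{equation}
where
\begin{equation}\label{sigma}
\sigma_i=\sum_F D(d_{0,1},\dots,d_{i-1,i},\ a_{i,i},\ d_{i+1,i+1},\dots,d_{n,n}).
\end{equation}
The sum is over the complete flags $F_0\supset\dots\supset F_n$ of faces of $\Delta_0+\dots+\Delta_n$ (see sec.~\ref{flags} if this polyhedron has dimension less than $n$). The point $a_{j,k}$ is the largest vertex of the $j$-th summand of $F_k$, and $d_{j,k}=a_{j,k}-a_{j,k-1}$. The function $D$ is Khovanskii's analog of the determinant for $n+1$ vectors in $\F_2^n$.

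The identities (\ref{signed}) give every ratio $\Pi^{[i]}/\Pi^{[j]}$ and the product of the roots of a system with any Newton polyhedra (Corollary \ref{vieta}). They hold in any characteristic (Corollary \ref{fields}). They also determine the signs in the other standard identities for resultants (Theorems \ref{rules} and \ref{initial}). The proof is an induction on $n$ based on the Weil reciprocity law.

To extend the algorithm we prove a topological theorem for arbitrary polyhedra (Theorem \ref{top}). After the hypersurfaces $f_1=0,\dots,f_n=0$ are translated by explicit elements of the torus, the Grothendieck cycles $\gamma_\xi$ of the roots satisfy
\begin{equation}\label{cycles}
\sum_\xi\gamma_\xi=\sum_F\sgn(F)\,T_F,
\end{equation}
where $T_F$ is a compact torus attached to the flag $F$. Together with (\ref{signed}) this computes any resultant from constant terms of geometric series (Corollary \ref{algorithm}). Resultants and global residues of non-developed systems can be computed by other methods \cite{DJS}, \cite{JS}, \cite{So2}, and we make no claim about efficiency.

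We start with dimension one, where the general formulas can be checked by hand. The last section shows that the features absent from the developed case, namely non-monomial factors $M_i$ and the dependence on the order of the equations, cannot be avoided.

\section{Signs in dimension one}

Let $f_0=\alpha_pz^p+\dots+\alpha_qz^q$ and $f_1=\beta_rz^r+\dots+\beta_sz^s$, where $p\le q$ and $r\le s$. The Sylvester resultant $R$ of $z^{-p}f_0$ and $z^{-r}f_1$ has lexicographically leading term $+\alpha_q^{s-r}\beta_r^{q-p}$. It satisfies
$$
R=\alpha_q^{s-r}\prod_{f_0(x)=0}x^{-r}f_1(x)
=(-1)^{(q-p)(s-r)}\beta_s^{q-p}\prod_{f_1(y)=0}y^{-p}f_0(y).
$$
Substituting the Vieta formulas for $\prod x$ and $\prod y$ we get
$$
R=(-1)^{q(s-r)}\,\Pi^{[0]}\,\beta_s^{q}\beta_r^{-p}
=(-1)^{(q-p)r}\,\Pi^{[1]}\,\alpha_q^{s}\alpha_p^{-r}.
$$
This agrees with (\ref{signed}). Indeed, $D(a,b)=ab$ modulo $2$, and a segment has two flags. For the flag ending at the right endpoint, $d_{0,1}=d_{1,1}=0$. For the other flag, $a_{0,0}=q$, $d_{1,1}=r-s$, $d_{0,1}=p-q$ and $a_{1,1}=r$.

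The two signs are the leading coefficients of the rational functions $\Pi^{[0]}$ and $\Pi^{[1]}$. We will compute these leading coefficients in every dimension.

\section{Flags and combinatorial signs}\label{flags}

\subsection{Flags and highest vertices.}
Let $L$ be a lattice of rank $n$ with any translation invariant total order $\prec$. Sublattices carry the induced order. A {\it polyhedron} is the convex hull of a finite nonempty subset of $L$. The largest point of this subset is a vertex, called the {\it highest vertex}. The highest vertex of a Minkowski sum is the sum of the highest vertices.

For a covector $v$ let $H_j(v)$ be the maximum of $v$ on $\Delta_j$, and let $\Delta_j^v$ be the face where it is attained. An $n$-dimensional polyhedron $P$ is {\it adapted} to a collection of polyhedra $\Delta_j$ if its normal fan refines the normal fan of each of them. One can take $P=\sum\Delta_j$, adding any $n$-dimensional summand if necessary. For a face $G$ of $P$ put $\Delta_j^G=\Delta_j^v$, where $v$ is any covector in the relative interior of the normal cone of $G$.

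\begin{Definition}
A {\it flag} $F$ is a chain $P=F_0\supset F_1\supset\dots\supset F_n$ of faces in which $F_k$ has codimension $k$. We denote by $a_{j,k}=a_{j,k}(F)$ the highest vertex of $\Delta_j^{F_k}$, and put $d_{j,k}=a_{j,k}-a_{j,k-1}$ for $k\geq1$.
\end{Definition}

In inductions we pass to facets as follows. Let $v$ be the primitive outer normal of a facet of $P$. Put $L_v=L\cap\ker v$ and choose $w\in L$ with $\langle v,w\rangle=1$. The polyhedra $\Delta_j^v-H_j(v)w$ have vertices in $L_v$, and a translate of the facet is adapted to them. Its flags correspond to the flags $F$ of $P$ with $F_1=P^v$. Under this correspondence the highest vertices in codimension $k-1$ are the points $a_{j,k}-H_j(v)w$. In particular $d_{j,k}\in L_v$ for $k\ge2$.

Let $V(\Delta_1,\dots,\Delta_n)$ be the lattice mixed volume multiplied by $n!$, with $V=1$ for $n=0$. It is the number of roots of a generic system \cite{B}. Determinants are taken in a basis of the lattice, and a subscript $v$ refers to the lattice $L_v$.

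\begin{Lemma}\label{volume}
$V(\Delta_1,\dots,\Delta_n)=\sum_F|\det(d_{1,1},\dots,d_{n,n})|$.
\end{Lemma}

\begin{proof}
Translate $\Delta_1$ so that $a_{1,0}=0$. Then $H_1(v)=\langle v,d_{1,1}\rangle\ge0$ whenever $F_1=P^v$. Now use induction and the classical formula $V(\Delta_1,\dots,\Delta_n)=\sum_vH_1(v)V_v(\Delta_2^v,\dots,\Delta_n^v)$.
\end{proof}

\subsection{The function $D$.}
Let $u_0,\dots,u_n\in L$. If their images do not span $L/2L$, put $D(u_0,\dots,u_n)=0$. Otherwise the images satisfy a unique nontrivial relation $\sum\nu_ju_j=0$ over $\F_2$, and we put $D(u_0,\dots,u_n)=1+\sum\nu_j\in\F_2$. For $n=0$ this gives $D=0$. The function $D$ is clearly symmetric, and it is additive in each argument \cite{Kh2}, \cite{Kh3}. All identities involving $D$ are understood modulo $2$.

\begin{Lemma}\label{D}
Let $v$ and $w$ be as above.

1) If $u_1,\dots,u_n\in L_v$, then $D(p,u_1,\dots,u_n)=\langle v,p\rangle D_v(u_1,\dots,u_n)$.

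2) If $u$ is an $(n-1)$-tuple in $L_v$, $\alpha=\langle v,p\rangle$ and $\beta=\langle v,q\rangle$, then
$$
D(p,q,u)=\alpha\beta\,{\det}_v(u)+\alpha D_v(q-\beta w,u)+\beta D_v(p-\alpha w,u).
$$

3) If $e=(0,1)\in L\oplus\Z$ and $\hat u_j\in L\oplus\Z$ projects to $u_j\in L$, then
$$
D(e,\hat u_0,\dots,\hat u_n)+\det(\hat u_0,\dots,\hat u_n)=D(u_0,\dots,u_n).
$$
\end{Lemma}

\begin{proof}
We work modulo $2$. 1) Both sides vanish unless $\langle v,p\rangle=1$ and the $u_j$ span $L_v/2L_v$. In that case the unique relation does not involve $p$.

2) Expand $D(p,q,u)$ using $p=\alpha w+(p-\alpha w)$ and $q=\beta w+(q-\beta w)$. By definition $D(w,w,u)=\det(w,u)={\det}_v(u)$. The other three terms are given by 1).

3) If the $u_j$ do not span, all terms vanish. Otherwise let $\sum\nu_ju_j=0$ be their relation, so that $\sum\nu_j\hat u_j=\kappa e$ for some $\kappa\in\F_2$. The determinant equals $\kappa$, and the first term equals $1+\kappa+\sum\nu_j$.
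\end{proof}

\begin{Definition}
For polyhedra $\Delta_0,\dots,\Delta_n$ and an adapted $P$ define $\sigma_0,\dots,\sigma_n\in\F_2$ by (\ref{sigma}). For $m\in L$ put
$$
\varepsilon(m;\Delta_1,\dots,\Delta_n)=\sum_FD(m,d_{1,1},\dots,d_{n,n}).
$$
\end{Definition}

Thus $\sigma_0=\varepsilon(a_{0,0};\Delta_1,\dots,\Delta_n)$. For fixed $P$ these numbers are Minkowski additive in each polyhedron, and $\sigma_i$ is invariant under translations of $\Delta_j$ for $j\ne i$. Theorem \ref{lead} below shows that they do not depend on $P$.

\section{Leading coefficients of products over roots}

\subsection{Leading coefficients.}
Let $A_0,\dots,A_n\subset L$ be finite nonempty sets, and regard the $f_j$ as functions on the torus $T=\operatorname{Hom}(L,\C^*)$. For generic coefficients the system $f_j=0$, $j\ne i$, has finitely many roots, all simple. The product $\Pi^{[i]}$ of $f_i$ over them is a single-valued algebraic function of the coefficients. Hence it is a rational function, and it is not identically zero. An empty product equals $1$.

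Put $c_{j,a}>c_{k,b}$ if $j<k$, or if $j=k$ and $a\succ b$, and order the monomials in these variables lexicographically. The coefficient $\lc$ of the largest monomial is multiplicative, so it extends to nonzero rational functions. If a function involves only some of the variables, its leading coefficient can be computed with the induced order on them. A translation of $A_j$ renames the variables and preserves their order.

\subsection{The Weil law on a curve.}
For meromorphic functions $f,g$ on a smooth compact curve, not identically zero on any component, the Weil reciprocity law states that
$$
\prod_x(-1)^{\ord_xf\,\ord_xg}\,\bigl(g^{\ord_xf}/f^{\ord_xg}\bigr)(x)=1.
$$
We apply it to the curve defined by $n-1$ of the equations, as in the proof of \cite[Theorem 14]{KM}.

Fix $i>0$. For a facet normal $v$ of $P$ let $f_j^v$ be the sum of the terms of $f_j$ with exponents in $\Delta_j^v$. Then $g_j=z^{-H_j(v)w}f_j^v$ is a Laurent polynomial on $T_v=\operatorname{Hom}(L_v,\C^*)$. Let $V_v$ be the number of roots in $T_v$ of the generic system $g_j=0$, $j\neq0,i$, and let $\Pi_v(g)$ be the product of $g$ over these roots.

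\begin{Lemma}\label{weil}
With $v$ running over the facet normals of $P$,
$$
\Pi^{[i]}/\Pi^{[0]}=\prod_v(-1)^{H_0(v)H_i(v)V_v}\ \Pi_v(g_i)^{H_0(v)}\ \Pi_v(g_0)^{-H_i(v)}.
$$
\end{Lemma}

\begin{proof}
Take generic coefficients. On the toric variety of $P$ the monomials of each $A_j$ span a linear system without base points. Let $Z$ be the intersection of the $n-1$ divisors defined by $f_j$, $j\neq0,i$. By Bertini's theorem applied to each orbit (see \cite{Kh1}), $Z$ misses the orbits of codimension at least $2$ and is a smooth compact curve, possibly empty, transversal to the orbits of codimension $1$.

The union of $T$ and the orbit corresponding to $v$ is $\C\times T_v$, with first coordinate $s=z^{-w}$. In this chart $f_j=s^{-H_j(v)}(g_j+O(s))$. So the points of $Z$ on the orbit are the $V_v$ roots described above, and $s$ is a local parameter at each of them. By genericity $g_0$ and $g_i$ do not vanish at these points, and $f_0$, $f_i$ have no common zero on $Z\cap T$.

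Apply the Weil law to $f=f_i$ and $g=f_0$. The points of $Z\cap T$ contribute $\Pi^{[0]}/\Pi^{[i]}$. A point on the orbit of $v$ contributes the value of $(-1)^{H_0(v)H_i(v)}g_i^{H_0(v)}g_0^{-H_i(v)}$.
\end{proof}

\subsection{Computation of the signs.}

\begin{Theorem}\label{lead}
For arbitrary supports, any adapted $P$ and every $i$, we have $\lc\Pi^{[i]}=(-1)^{\sigma_i}$.
\end{Theorem}

\begin{proof}
We use induction on $n$. For $n=0$ the function $\Pi^{[0]}$ is the only coefficient of $f_0$, and $\sigma_0=0$. Let $n\ge1$ and $i>0$. For a flag $F$ consider the $(n-1)$-tuple
$$
u=(d_{1,2},\dots,d_{i-1,i},\ d_{i+1,i+1},\dots,d_{n,n}).
$$
Fix a facet normal $v$ and let $\sum'$ denote summation over the flags with $F_1=P^v$. Lemma \ref{volume} gives $V_v\equiv\sum'{\det}_v(u)$ modulo $2$. The function $\Pi_v(g_i)$ is one of the products over roots for the tuple $(g_1,\dots,g_n)$, and $\Pi_v(g_0)$ is one for the tuple $(g_0,\dots,g_{i-1},g_{i+1},\dots,g_n)$. For these two tuples the induction hypothesis reads
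\begin{align*}
\lc\Pi_v(g_i)&=(-1)^{\sum'D_v(a_{i,i}-H_i(v)w,\ u)},\\
\lc\Pi_v(g_0)&=(-1)^{\sum'D_v(a_{0,1}-H_0(v)w,\ u)}.
\end{align*}
Substitute these values in Lemma \ref{weil}. Since $\langle v,a_{0,1}\rangle=H_0(v)$ and $\langle v,a_{i,i}\rangle=H_i(v)$, part 2) of Lemma \ref{D} combines the three exponents into one:
\begin{equation}\label{ratio}
\lc\Pi^{[i]}/\lc\Pi^{[0]}=(-1)^{\sum_FD(a_{0,1},\,a_{i,i},\,u)}.
\end{equation}

Neither $\Pi^{[i]}$ nor $\sigma_i$ changes when $A_0$ is translated, so to compare them we may assume $a_{0,0}=0$. Then the constant term of $f_0$ is the largest variable, and $\Pi^{[0]}$ is a monic polynomial in it over the field generated by the other variables. Hence $\lc\Pi^{[0]}=1$. Also $a_{0,1}=d_{0,1}$, so the exponent in (\ref{ratio}) is $\sigma_i$. This proves the theorem for $i>0$.

Now let $A_0$ be in any position, and use (\ref{ratio}) with $i=1$. It shows that $\lc\Pi^{[0]}$ is $-1$ raised to the power
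$$
\sigma_1+\sum_FD(a_{0,1},a_{1,1},u)=\sum_FD(a_{0,0},a_{1,1},d_{2,2},\dots,d_{n,n}).
$$
Neither $\Pi^{[0]}$ nor $\sigma_0$ changes when $A_1$ is translated, so we may assume $a_{1,0}=0$. Then $a_{1,1}=d_{1,1}$, and the last sum is $\sigma_0$.
\end{proof}

\section{Topological theorem for arbitrary polyhedra.}

In this section and the next one $L=\Z^n$. We consider $n$ Laurent polynomials $f_1,\dots,f_n$ with nonzero coefficients at all vertices of $\Delta_1,\dots,\Delta_n$, and a polyhedron $P$ adapted to $\Delta_1,\dots,\Delta_n$.

\subsection{The translated system.}
Choose an integer covector $\ell$ such that $\langle\ell,a-b\rangle>0$ whenever $a\succ b$ lie in the same set $A_j$. It exists because no nontrivial combination of these differences with nonnegative integer coefficients is zero. For each proper face $G$ of $P$ choose an integer covector $v_G$ in the relative interior of its normal cone. Let $C\ge1$ be an integer bounding $|\langle\ell,a-b\rangle|$ and all $|\langle v_G,a-b\rangle|$ for $a,b\in A_j$ and all $j$. Put
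$$
B=8C,\qquad N_j=B^{2(n-j)},\qquad b_j=BN_j.
$$
Fix a real $t>1$ such that
\begin{equation}\label{large}
t^{1/2}|c_{j,a}|>\sum_{b\in A_j}|c_{j,b}|\quad\text{for all $j$ and all vertices $a$ of $\Delta_j$}.
\end{equation}
The {\it translated system} consists of the polynomials
$$
f_{j,t}(z)=f_j(t^{N_j\ell}z)=\sum_{a\in A_j}c_{j,a}t^{N_j\langle\ell,a\rangle}z^a.
$$
Let $\Gamma_t$ be the hypersurface $f_{1,t}\cdots f_{n,t}=0$. Liftings of rapidly decreasing sizes are used in a similar way in \cite{DJS}.

\subsection{The torus related to a flag.}
The cones spanned by $v_{F_1},\dots,v_{F_n}$ form a barycentric subdivision of the normal fan of $P$. Writing $u=\sum_k\lambda_k(u)v_{F_k}$ on each of them defines continuous piecewise linear functions $\lambda_1,\dots,\lambda_n\ge0$ on the space of covectors. Put
$$
\psi_j=\min\{\lambda_j-b_j,\ 2b_{j+1}-\lambda_{j+1},\ \dots,\ 2b_n-\lambda_n\}.
$$
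Define the covector $\Log z$ by $|z^a|=t^{\langle\Log z,a\rangle}$.

\begin{Lemma}\label{dominate}
If $u$ lies in the cone of a flag $F$ and $\psi_j(u)\ge0$, then $\langle u+N_j\ell,\,a_{j,j}-a\rangle\ge1/2$ for all $a\in A_j\setminus\{a_{j,j}\}$. In particular $f_{j,t}(z)\neq0$ whenever $\psi_j(\Log z)\ge0$.
\end{Lemma}

\begin{proof}
Put $\delta=a_{j,j}-a$. For $k\le j$ we have $\langle v_{F_k},\delta\rangle\ge0$, because $a_{j,j}\in\Delta_j^{F_k}$. The terms of $u$ with $k>j$ contribute at least $-2C\sum_{k>j}b_k\ge-4CN_j/B=-N_j/2$. So it suffices to show that $\langle\lambda_jv_{F_j}+N_j\ell,\delta\rangle\ge N_j$. If $a\notin\Delta_j^{F_j}$, this number is at least $b_j-CN_j\geq N_j$. If $a\in\Delta_j^{F_j}$, then $a\prec a_{j,j}$, and the number equals $N_j\langle\ell,\delta\rangle\ge N_j$.

By (\ref{large}), at a point with $\Log z=u$ the term of $f_{j,t}$ with exponent $a_{j,j}$ is therefore larger in absolute value than all other terms together.
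\end{proof}

For a flag $F$ put $u_F=\sum_kb_kv_{F_k}$ and $\sgn(F)=\sgn\det(v_{F_1},\dots,v_{F_n})$. Let $T_F$ be the torus $\Log z=u_F$, oriented by $d\arg z_1\wedge\dots\wedge d\arg z_n$. By Lemma \ref{dominate} it does not meet $\Gamma_t$.

\subsection{The sum of the Grothendieck cycles.}
The Grothendieck cycle $\gamma_\xi$ of an isolated root $\xi$ of the translated system is given near $\xi$ by the equations $|f_{j,t}|=r_j$, with small generic $r_j>0$. It is oriented by $d\arg f_{1,t}\wedge\dots\wedge d\arg f_{n,t}$.

\begin{Theorem}\label{top}
For arbitrary $\Delta_1,\dots,\Delta_n$ and any $t$ satisfying (\ref{large}), the translated system has finitely many roots in $T$, and the identity (\ref{cycles}) holds in $H_n(T\setminus\Gamma_t,\Z)$.
\end{Theorem}

\begin{proof}
If $\lambda_j(u)>b_j$ for some $j$, then $\psi_j(u)>0$ for the largest such $j$. By Lemma \ref{dominate} all roots lie in the compact set where $\lambda_k(\Log z)\le b_k$ for all $k$. A compact algebraic subset of $T$ is finite.

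Let $X$ be the relatively compact open set where $\lambda_k(\Log z)<2b_k$ for all $k$, and let $Y=X\setminus\Gamma_t$. A continuous map $Y\to\R^n$ with compact zero set defines a class in $H_n(Y,\Z)$. It is Poincar\'e dual to the pullback to $H^n_c(Y,\Z)$ of the generator of $H^n(\R^n,\R^n\setminus0)$. This class is preserved by homotopies whose zero sets stay in a compact subset of $Y$. If the map is a submersion near its zero set, the class is represented by that set with the induced coorientation. We compare the maps
$$
\Phi=(|f_{1,t}|-r_1,\dots,|f_{n,t}|-r_n),\qquad\Psi=(\psi_1,\dots,\psi_n)\circ\Log.
$$

Take $r_j$ smaller than the minimum of $|f_{j,t}|$ on $\overline X\cap\{\Psi_j\ge0\}$, which is positive by Lemma \ref{dominate}. At each point of $\partial X$ some $\Psi_j$ is positive, and then $\Phi_j$ is positive too. At each point of $\Gamma_t\cap\overline X$ some $f_{j,t}$ vanishes, and then $\Phi_j$ and $\Psi_j$ are both negative. So the zeros in $\overline X$ of the maps $(1-s)\Phi+s\Psi$, $0\le s\le1$, form a compact subset of $Y$. Hence $\Phi$ and $\Psi$ define the same class.

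For small $r_j$ the zero set of $\Phi$ in $X$ is the union of the cycles $\gamma_\xi$. Solving $\psi_n=0,\dots,\psi_1=0$ in this order gives $\lambda_k=b_k$ for all $k$, so the zero set of $\Psi$ is the union of the tori $T_F$. Near $u_F$ we have $\psi_j=\lambda_j-b_j$, and the determinant of this affine map has the sign $\sgn(F)$. Finally, the form
$$
d|f_{1,t}|\wedge\dots\wedge d|f_{n,t}|\wedge d\arg f_{1,t}\wedge\dots\wedge d\arg f_{n,t}
$$
is a nonnegative multiple of the same form written for $z_1,\dots,z_n$, since the $f_{j,t}$ are holomorphic. Thus coorientations are converted into our orientations by the same rule on both sides, and (\ref{cycles}) follows.
\end{proof}

\section{Sums of Grothendieck residues over roots.}

Fix a flag $F$. Let $m_j$ be the term of $f_{j,t}$ with exponent $a_{j,j}$, and write $f_{j,t}=m_j(1-q_j)$. For a Laurent polynomial $g$ denote by $\res_F(g)$ the constant term with respect to $z$ of
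\begin{equation}\label{series}
g\prod_{j=1}^nm_j^{-1}(1+q_j+q_j^2+\dots).
\end{equation}
The substitution $z=t^{u_F}y$ does not change constant terms. By Lemma \ref{dominate}, after this substitution $q_j$ contains only negative integer powers of $t$. So $\res_F(g)$ is a Laurent series in $1/t$, and each of its coefficients comes from finitely many terms of (\ref{series}). That coefficient is an explicit polynomial in the coefficients of $g,f_1,\dots,f_n$ and the inverses of the vertex coefficients.

\begin{Theorem}\label{sum}
If $t$ satisfies (\ref{large}), then the sum of the Grothendieck residues of the form
$$
\frac{g}{f_{1,t}\cdots f_{n,t}}\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
$$
over the roots of the translated system is $\sum_F\sgn(F)\res_F(g)$. The sum of the values of $g$ at these roots, counted with multiplicities, is $\sum_F\sgn(F)\res_F(gJ)$, where $J=\det(z_k\,\partial f_{j,t}/\partial z_k)$.
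\end{Theorem}

\begin{proof}
Integrate the form over both sides of (\ref{cycles}) and divide by $(2\pi i)^n$. On $T_F$ we have $|q_j|<1$, so (\ref{series}) can be integrated term by term. For the second statement, the residue of the form with numerator $gJ$ at a root $\xi$ is $g(\xi)$ times the multiplicity of $\xi$.
\end{proof}

\section{Resultants.}

\subsection{Monic resultants.}
We use the resultant of \cite{DS}; for $A_j=\Delta_j\cap L$ it is the $\Delta$-resultant of \cite{KM}. It is a polynomial with coprime integer coefficients which defines the direct image of the incidence variety $f_0=\dots=f_n=0$ in the space of coefficients. Up to sign it is unique, and it is independent of the order of the $f_j$ and of translations of the $A_j$. It is homogeneous in the coefficients of $f_j$, of degree $V_j=V(\Delta_0,\dots,\Delta_{j-1},\Delta_{j+1},\dots,\Delta_n)$.

\begin{Definition}
The {\it monic resultant} $R$ is the resultant with $\lc R>0$. For a primitive covector $v$, let $R_v^{[i]}$ be the monic resultant in the lattice $L_v$ of the polynomials $g_j=z^{-H_j(v)w}f_j^v$, $j\ne i$, listed by increasing $j$. Put $M_i=\prod_v(R_v^{[i]})^{H_i(v)}$.
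\end{Definition}

The monic resultant is invariant under translations of the supports, so $R_v^{[i]}$ does not depend on $w$. By the formula for the degrees, $R_v^{[i]}=1$ unless $v$ is a facet normal of $P$. The same formula shows that $R=c^{V_j}$ if $f_j=cz^m$ is a monomial. By \cite[Theorem 1.1]{DS}, the identity (\ref{unsigned}) of rational functions holds for all supports.

\subsection{The signed Poisson formula.}

\begin{Theorem}\label{main}
For arbitrary finite nonempty sets $A_0,\dots,A_n\subset L$ we have $\lc R=1$, and for every $i$
$$
R=(-1)^{\sigma_i}\,\Pi^{[i]}\prod_v\bigl(R_v^{[i]}\bigr)^{H_i(v)}.
$$
\end{Theorem}

\begin{proof}
By induction on $n$ we have $\lc M_i=1$. Taking leading coefficients in (\ref{unsigned}) and using Theorem \ref{lead}, we get $\lc R=\pm(-1)^{\sigma_i}$, with the same sign $\pm$ as in (\ref{unsigned}). Since $\lc R>0$, both statements follow.
\end{proof}

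The fact that the extreme coefficients of a resultant are $\pm1$ is due to Sturmfels \cite{St}.

\begin{Corollary}\label{vieta}
For arbitrary supports, $\Pi^{[i]}/\Pi^{[j]}=(-1)^{\sigma_i+\sigma_j}M_j/M_i$. For $m\in L$ the product over the roots of a generic system $f_1=\dots=f_n=0$ is
\begin{equation}\label{roots}
\prod_\xi\xi^m=(-1)^{\varepsilon(m;\Delta_1,\dots,\Delta_n)}\prod_v\bigl(R^{[0]}_v\bigr)^{-\langle v,m\rangle}.
\end{equation}
\end{Corollary}

\begin{proof}
The first identity is immediate. For the second take $f_0=cz^m$, so that $R=c^{V_0}$ and $\Pi^{[0]}=c^{V_0}\prod\xi^m$.
\end{proof}

If the polyhedra other than $\Delta_i$ are developed, then $M_i$ is a monomial with coefficient $1$. So under the hypotheses of \cite[Theorems 12 and 13]{KM} we obtain identities of the form found there, and the sign $s_{i,j}$ of that paper is $(-1)^{\sigma_i+\sigma_j}$.

\begin{Corollary}\label{fields}
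Let the $f_j$ have coefficients in any algebraically closed field. Assume that for no covector $v\ne0$ the truncations $f_j^v$, $j\ne i$, have a common zero in the torus. Then the identity of Theorem \ref{main} holds, with negative powers moved to the left side and with roots counted with multiplicities.
\end{Corollary}

\begin{proof}
Consider the scheme of common zeros of $f_j$, $j\neq i$, in the projective toric scheme of $P$ over $\Spec\Z[c]$. The assumption defines the open subset $S\subset\Spec\Z[c]$ over which this scheme lies in the torus. Over $S$ it is proper and affine, hence finite. It is then flat, being defined by $n$ equations in a smooth scheme of relative dimension $n$. The norm of $f_i$ is a regular function on $S$, and its value at each geometric point is the product of $f_i$ over the roots. The identity holds at the generic point of the integral scheme $S$, so it holds on $S$.
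\end{proof}

\begin{ex}
Let every $A_j$ consist of $e_1\succ\dots\succ e_n\succ0$, and call these points $p_0,\dots,p_n$. Only the flag in which $F_k$ has vertices $p_k,\dots,p_n$ contributes to (\ref{sigma}). The relation $p_i+\sum_{k>i}(p_k-p_{k-1})=0$ has $n-i+1$ terms, so $\sigma_i=n-i$. Here $R$ is the determinant of the system, $M_i$ is the minor complementary to the constant term of $f_i$, and $(-1)^{n-i}$ is the sign of the cofactor.
\end{ex}

\begin{ex}
Let $f_1=\alpha x+\beta y+\gamma$, $f_2=pxy+qx+ry+s$ and $m=e_1$, with $e_1\succ e_2\succ0$. This pair is not developed, and its $2$-mixed volume with respect to $m$ is not defined. Two flags have $d_{1,1}\ne0$ and $d_{2,2}\neq0$. They give
$$
\varepsilon=D(e_1,e_2-e_1,-e_2)+D(e_1,e_2-e_1,-e_1)=0+1.
$$
The facet resultants for $v=(-1,0)$, $(1,0)$, $(1,1)$ are $\beta s-\gamma r$, $\alpha$, $p$. By (\ref{roots}) the product of the $x$-coordinates of the two roots is $-(\beta s-\gamma r)/(\alpha p)$, as one can check by eliminating $y$.
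\end{ex}

\subsection{Products, permutations and changes of order.}
The following identities are known up to sign \cite{DS}.

\begin{Theorem}\label{rules}
1) If $A_i=A_i'+A_i''$ and $f_i'$, $f_i''$ are supported on $A_i'$, $A_i''$, then
$$
R(\dots,f_i'f_i'',\dots)=R(\dots,f_i',\dots)\,R(\dots,f_i'',\dots).
$$

2) Interchanging $f_{k-1}$ and $f_k$, together with their supports, multiplies $R$ by $(-1)^{\theta_k}$, where
$$
\theta_k=\sum_FD(d_{0,1},\dots,d_{k-1,k},\ d_{k,k},\dots,d_{n,n}).
$$

3) Let $a'_{j,k}$ and $d'_{j,k}$ be defined by another translation invariant order on $L$. Passing to this order multiplies $R$ by $(-1)^\kappa$, where
$$
\kappa=\sum_F\sum_{k=0}^nD(d_{0,1},\dots,d_{k-1,k},\ a'_{k,k}-a_{k,k},\ d'_{k+1,k+1},\dots,d'_{n,n}).
$$
\end{Theorem}

\begin{proof}
1) In Theorem \ref{main} the factor $\Pi^{[i]}$ is multiplicative in $f_i$, while $H_i$ and $\sigma_i$ are additive in $\Delta_i$.

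2) For $k=1$ write both resultants through the product of $f_1$ over the roots of the other polynomials. The facet resultants in the two formulas are the same. The exponents of the signs are $\sum_FD(d_{0,1},a_{1,1},d_{2,2},\dots)$ and $\sum_FD(a_{1,0},d_{0,1},d_{2,2},\dots)$, and their sum is $\theta_1$.

For $k>1$ translate $A_0$ so that $a_{0,0}=0$. Then $R=\Pi^{[0]}M_0$ for both orderings. By induction $R_v^{[0]}$ changes by the sign with exponent $\sum'D_v(d_{1,2},\dots,d_{k-1,k},d_{k,k},\dots,d_{n,n})$, where $\sum'$ runs over the flags with $F_1=P^v$. Multiply this by $H_0(v)=\langle v,d_{0,1}\rangle$, apply part 1) of Lemma \ref{D}, and sum over $v$.

3) Again let $a_{0,0}=0$, and use Theorem \ref{main} with $i=0$. For the old order $\sigma_0=0$. For the new order $\sigma_0$ is the part of $\kappa$ with $k=0$. As in 2), induction and Lemma \ref{D} show that the facet resultants contribute the terms with $k>0$.
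\end{proof}

By part 1) and Example 1, for dense polynomials $R$ is the classical resultant with its usual sign.

\subsection{Initial forms.}
Give each variable $c_{j,a}$ a positive integer weight $\omega_{j,a}$, and let $\init_\omega R$ be the sum of the terms of $R$ of largest weight. Since $R$ is multihomogeneous, every face of its Newton polyhedron arises in this way. By \cite[Theorem 1.1]{DJS}, which extends a theorem of \cite{St},
$$
\init_\omega R=\pm\prod_QR_Q.
$$
Here $Q=Q_0+\dots+Q_n$ runs over the $n$-dimensional cells of the mixed subdivision given by the upper faces of the lifted supports, and $R_Q$ is the resultant for the supports $A_j\cap Q_j$. We take all $R_Q$ monic.

Put $\hat A_j=\{(a,0),(a,\omega_{j,a}):a\in A_j\}\subset L\oplus\Z$, and order $L\oplus\Z$ by comparing the $L$-components first. For a flag $\hat F$ of a polyhedron adapted to the convex hulls $\hat\Delta_j$ of these sets, let $\bar d_{j,k}\in L$ be the projection of $d_{j,k}(\hat F)$.

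\begin{Theorem}\label{initial}
We have $\init_\omega R=(-1)^\rho\prod_QR_Q$, where
$$
\rho=\sum_{\hat F}D(\bar d_{0,1},\bar d_{1,2},\dots,\bar d_{n,n+1}).
$$
\end{Theorem}

\begin{proof}
We must show that $\lc(\init_\omega R)=(-1)^\rho$. Consider the generic system $\sum_a(c_{j,a}\tau^{\omega_{j,a}}+c'_{j,a})z^a=0$, $0\le j\le n$, in the unknowns $(z,\tau)$. Let $\tau_1,\dots,\tau_N$ be the last coordinates of its $N=V(\hat\Delta_0,\dots,\hat\Delta_n)$ roots. By the hidden variable formula \cite[Theorem 1.4]{DS}, the polynomial $R(c\tau^\omega+c')$ in $\tau$ equals $\prod_k(\tau-\tau_k)$ times a monomial in $\tau$. Its constant term is $R(c')\neq0$, and its top coefficient is $\init_\omega R(c)$. Therefore
$$
R(c')=\init_\omega R(c)\cdot(-1)^N\tau_1\cdots\tau_N.
$$
The order of the variables of this system restricts to the standard order on the $c_{j,a}$, and also on the $c'_{j,a}$. Taking leading coefficients and using (\ref{roots}), we find that $\lc(\init_\omega R)$ is the sign with exponent $N+\varepsilon(e;\hat\Delta_0,\dots,\hat\Delta_n)$. By Lemma \ref{volume} and part 3) of Lemma \ref{D} this exponent is $\rho$.
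\end{proof}

For generic $\omega$ the number $(-1)^\rho$ is an extreme coefficient of $R$. Ratios of such coefficients were computed in \cite{AE}, and the reduction to a product of roots in dimension $n+1$ comes from that paper.

\subsection{An algorithm.}

\begin{Corollary}\label{algorithm}
For arbitrary supports, $R$ can be computed from finitely many terms of the series (\ref{series}) for the system and for its truncations.
\end{Corollary}

\begin{proof}
By recursion on $n$ the polynomials $R_v^{[0]}$ are known. Translate $A_0$ so that $a_{0,0}=0$. For generic coefficients and large $t$, Theorem \ref{main} gives
$$
R(f_0,f_{1,t},\dots,f_{n,t})=\Pi^{[0]}(f_0,f_{1,t},\dots,f_{n,t})\,M_0(f_{1,t},\dots,f_{n,t}).
$$
Theorem \ref{sum} gives the power sums $\sum_\xi f_0(\xi)^k$, $k\le V_0$, as Laurent series in $1/t$ to any precision. Newton's identities then give $\Pi^{[0]}$, and hence the right side, to any precision. The left side is a Laurent polynomial in $t$ with exponents at least $-E$, where $E=\sum_{j\ge1}V_jN_j\max_{a\in A_j}|\langle\ell,a\rangle|$. Expand the right side down to $t^{-E}$ and put $t=1$.
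\end{proof}

Taking $f_0=y-g$ with a new variable $y$, and using Theorem \ref{main} once more, we obtain $\prod_\xi(y-g(\xi))$. This gives all symmetric functions of the values of $g$ at the roots of the untranslated generic system.

\section{Comparison with the developed case.}

\subsection{Monomial formulas characterize developed systems.}

\begin{Theorem}\label{sharp}
Let $V(\Delta_1,\dots,\Delta_n)>0$. The following are equivalent:

1) the collection $\Delta_1,\dots,\Delta_n$ is developed;

2) all facet resultants $R_v^{[0]}$ are monomials;

3) for every $m\in L$ the sum $\sum_\xi\xi^m$ over the roots of $f_1=\dots=f_n=0$ is a Laurent polynomial in the coefficients.
\end{Theorem}

\begin{proof}
If 1) holds, then for every $v\neq0$ some $f_j^v$ is a monomial, which gives 2). Theorem \ref{main} for $f_0=y-z^m$ shows that 2) implies 3).

Suppose that 1) fails, so that for some integer covector $v\ne0$ no face $\Delta_j^v$ is a point. Choose a system $f$ with all coefficients nonzero and with $f_j^v(1,\dots,1)=0$ for all $j$. Then $s^{-H_j(v)}f_j(s^v)\to0$ as $s\to\infty$. Changing one coefficient of each $f_j^v$ by $o(1)$, we get a system with the root $s^v$. The variety of pairs (system, root) is a vector bundle over $T$, so it is irreducible. It dominates the space of systems because $V>0$. Hence the pairs with a generic system are dense in it. Choose $m$ with $\langle v,m\rangle>0$. We obtain generic systems converging to $f$ which have roots with $\xi^m\to\infty$. Under 3) all power sums of the numbers $\xi^m$, and hence the numbers themselves, would stay bounded. So 3) fails.
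\end{proof}

Thus, when the system has roots, the factor $M_0$ is a monomial for all $\Delta_0$ only in the developed case. The residues at vertices used in \cite{GKh} are Laurent polynomials in the coefficients. So the summation formula of \cite{GKh} also does not extend beyond that case in its original form.

\subsection{The $2$-mixed volume.}
In \cite{AE} the polyhedra $\Delta_1,\dots,\Delta_n$ are called {\it $2$-developed with respect to $m$} if, for every integer covector $v$ with $\langle v,m\rangle$ odd, some face $\Delta_j^v$ has all its vertices congruent modulo $2$. Their $2$-mixed volume is $\sum D(m,u_1,\dots,u_n)$, where the sum runs over the mixed cells of a generic lifting of the vertices and $u_1,\dots,u_n$ are the edges of the cell. It is proved there that for such polyhedra the sum does not depend on the lifting.

\begin{Theorem}
The function $\varepsilon(m;\Delta_1,\dots,\Delta_n)$ is a Minkowski additive extension of the $2$-mixed volume to all collections of polyhedra. For $n=2$ and $m=(1,0)$, no symmetric Minkowski additive function with values in $\F_2$ agrees with it on all developed pairs.
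\end{Theorem}

\begin{proof}
Let $A_j$ be the vertex set of $\Delta_j$. Choose a generic lifting $\omega$ which selects the lexicographically leading monomial of every $R_v^{[0]}$, and put $c_{j,a}=t^{\omega_{j,a}}$. By (\ref{roots}), $\prod\xi^m$ is asymptotic to $(-1)^\varepsilon$ times a power of $t$ as $t\to+\infty$. The roots are asymptotic to those of the binomial systems of the mixed cells \cite{HS}. For segments with independent edge vectors $u_1,\dots,u_n$, exactly one flag of their sum has all $d_{j,j}\neq0$, and for it $d_{j,j}=\pm u_j$. So by (\ref{roots}) each cell contributes the sign $(-1)^{D(m,u_1,\dots,u_n)}$. This proves the first statement.

For the second, let $k\in\{3,4,5\}$. Let $U_k$ be the triangle with counterclockwise edge vectors $(1,k)$, $(-1,1-k)$, $(0,-1)$. Let $W_k$ be the quadrilateral with edge vectors $(1,0)$, $(1,k)$, $(-1,1-k)$, $(-1,-1)$. Place all highest vertices at the origin. Then $U_k+W_l=U_l+W_k$, and the pair $W_k,U_r$ is developed for $k\ne r$.

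Let $\delta$ be the difference between $\varepsilon$ and any additive function agreeing with it on developed pairs. For distinct $k,l,r$ we get $\delta(U_k,U_r)=\delta(U_l,U_r)$ and $\delta(U_r,U_k)=\delta(U_r,U_l)$. Hence
$$
\delta(U_3,U_4)=\delta(U_5,U_4)=\delta(U_5,U_3)=\delta(U_4,U_3).
$$
It remains to see that $\varepsilon(m;U_3,U_4)\ne\varepsilon(m;U_4,U_3)$. Interchanging the two equations does not change the left side of (\ref{roots}). On the right side all facet resultants are monomials, except the one for $v=(-1,0)$. That one is a $2\times2$ determinant, which has exponent $1$ and changes sign.
\end{proof}

So the dependence of our signs on the order of the equations is forced by additivity and by the developed case.

\end{document}
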